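# Guarded Self-Trust and Pudlák's Finite Consistency Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pudlák conjectured that if a theory $T$ proves the consistency of $S$, then $S$ has no polynomial-size proofs of "$T$ has no contradiction of length $n$". We use the parametric self-reference behind Critch's bounded Löb theorem to construct candidate counterexamples, and we prove a dichotomy. Either the conjecture is false, or Peano Arithmetic can shortcut every non-halting computation: given one true coNP fact for free, it proves in $t^\varepsilon$ symbols that the computation lasts $t$ steps, for every $\varepsilon>0$ and infinitely many $t$. A single computation without such shortcuts therefore refutes the conjecture. We do not prove that one exists in the unrelativized world, so there our refutation is conditional. Relative to a random oracle we do prove it, and the conjecture is false with probability one. The same device gives an infinitely-often optimal proof system relative to a random oracle.

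## 1 Background and Overview

We start from a question about lengths of consistency proofs and turn it into a question about whether long computations can be skipped. A Löbian fixed point connects the two.

### 1.1 Finite Consistency

Write $\mathrm{Con}_T(n)$ for the statement that $T$ has no proof of a contradiction of length at most $n$. Say that $S$ **simulates** $T$ if the sentences $\mathrm{Con}_T(\bar n)$ have $S$-proofs of length polynomial in $n$.

Pudlák (1986) showed that every finitely axiomatized sequential theory simulates itself. He proposed that Gödel's obstacle returns one step later, at $S+\mathrm{Con}_S$. His later formulation (Pudlák 2017) concerns consistent theories that extend Buss's $S^1_2$ by a polynomial-time set of axioms.

**Conjecture $\mathsf{CON}^{N+}$.** *If $T$ proves $\mathrm{Con}_S$, then $S$ does not simulate $T$.*

The conjecture implies that there is no optimal propositional proof system, and hence that $\mathrm{NP}\neq\mathrm{coNP}$. It is still treated as open in current work (Monroe 2026).

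### 1.2 The Example of TrustBot

Fix a strong sound theory $Z$ and a machine $M$ that never halts. Consider this program:

```
def TrustBot_k(n):
    run M for n^k steps
    if M is still running,
        assert "T_k has no contradiction of length at most n"
    else
        assert nothing
```

Let $\varphi(k)$ say that everything TrustBot$_k$ asserts is true, and let $T_k$ be $Z+\varphi(k)$. The weak theory $S_k=S^1_2+\varphi(k)$ simulates $T_k$, because it only has to write out $n^k$ steps of $M$. Also, $T_k$ proves that $S_k$ is consistent. So everything depends on one question:

> Is $T_k$ consistent?

It looks as though it cannot be. The test always passes, so $T_k$ seems to assert its own consistency. If $Z$ proves that $M$ never halts, this reasoning is correct, and Gödel's second theorem makes $T_k$ inconsistent.

Suppose, however, that the only way to learn that $M$ survives is to run it. A shortest contradiction in $T_k$, of length $n$, shows that TrustBot$_k$ made a false assertion. That assertion must concern a length of at least $n$, so $M$ survived $n^k$ steps. A contradiction of length $n$ has thus certified a computation of length $n^k$. For large $k$, this is the kind of shortcut we supposed impossible.

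### 1.3 The Results

Call $M$ **irreducible** for a theory $V$ if $M$ runs forever and there is an $\varepsilon>0$ such that, for all large $t$, $V$ cannot prove "$M$ runs for $t$ steps" in $t^\varepsilon$ symbols, even assuming one true coNP fact of that size. Section 4 gives the exact definition. The name comes from Wolfram's informal notion of computational irreducibility.

**Theorem (Guarded self-trust).** *If some machine is irreducible for Peano Arithmetic, then $\mathsf{CON}^{N+}$ is false. Indeed, for some true $\Pi_1$ sentence $\varphi$, the finitely axiomatized theory $S=S^1_2+\varphi$ simulates $S+\mathrm{Con}_S$.*

**Theorem (Random oracles).** *With probability one, $\mathsf{CON}^{N+}$ is false relative to a random oracle, and one propositional proof system simulates every other at infinitely many lengths.*

The hypothesis of the first theorem is new, and we do not know how to derive it from standard complexity assumptions. Section 5 shows that a weaker form of it is necessary for any counterexample.

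### 1.4 Bounded Löb

Critch (2016) treats sentences that refer to their own length-bounded provability. His key step is to keep the parameter as a free variable in the fixed point. One proof then covers all parameter values, and each instance is cheap compared with the proof budget. This imbalance makes a bounded form of Löb's theorem go through.

We use the same device and the same accounting, with two changes. We put an expensive test in front of the self-referential assertion, so that Löb's argument cannot be afforded. We then apply the accounting to a hypothetical contradiction. Since one proof covers every $k$, the cost of the resulting shortcut has an exponent independent of $k$, while the computation it certifies has exponent $k$.

### 1.5 Comparison to Previous Work

Earlier simulations concern extensions that fall short of consistency. Hrubeš used a Rosser sentence to find, for finitely axiomatized sequential $S$, a true unprovable $\varphi$ such that $S$ simulates $S+\varphi$ (see Pudlák 2017). Freund and Pakhomov (2020) showed that $\mathsf{PA}$ simulates $\mathsf{PA}$ plus its slow consistency. Monroe (2026) obtains simulation from relative consistency provable in $S^1_2$. In our examples the simulated theory proves full consistency.

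Guarding a consistency assertion by a computation is the idea behind slow consistency (Friedman, Rathjen and Weiermann 2013). There the guard is extremely slow. Ours takes polynomial time, and the guarded assertion concerns a theory containing that very assertion.

Khaniki (2024) showed that a weakened form of the conjecture is equivalent to the existence of a *computable jump operator*, which maps each proof system to one that it does not simulate. Egidy (2026) built an oracle with no such operator and no optimal proof system. His construction is the closest to ours: a proof system obtained from the recursion theorem adopts its own jump when a code word in the oracle permits it. That word is placed by the oracle's designer, after soundness has been secured. Our test knows nothing about soundness, so it makes sense without an oracle and with a random one.

Our infinitely-often optimal system is related to the optimal system with one bit of advice of Cook and Krajíček (2007). We replace the advice by an independent random test.

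### 1.6 Long-Term Relevance

The conjecture would limit how efficiently a reasoner can vouch for a stronger successor. Under irreducibility, a weak sound reasoner can vouch for one at polynomial cost, at every length, even though the successor proves the reasoner consistent. The trust is safe because neither of them can prove that it will always be extended.

## 2 Fundamentals

### 2.1 Proof Length and Notation

We follow the conventions of Pudlák (2017). Proofs are Hilbert-style, may reuse earlier lines, and are measured in bits. We identify strings with numbers, write $|p|$ for length, and write $\bar n$ for the binary numeral of $n$. Logarithms are binary.

A **theory** extends $S^1_2$ by a polynomial-time set of axioms. Polynomial-time relations, including proof predicates, are represented by formulas that are $\Delta^b_1$ in $S^1_2$. A theory is **sound** if its axioms are true.

### 2.2 The Three Theories

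*Uniform $\Sigma_1$-reflection* for $U$ is the schema
$$\forall k\,\big(\mathrm{Pr}_U(\ulcorner\sigma(\dot k)\urcorner)\to\sigma(k)\big),\qquad \sigma\in\Sigma_1 .$$
Throughout, we fix sound theories $B,Z,V$ such that:

1. $Z$ is presented as $B$ together with further axioms, and proves uniform $\Sigma_1$-reflection for $B$.
2. $V$ proves that exponentiation is total, and proves uniform $\Sigma_1$-reflection for $Z$.

Every sound $B$ belongs to such a triple, obtained by adding these principles. The main example is
$$B=S^1_2,\qquad Z=I\Sigma_1,\qquad V=\mathsf{PA},$$
with $B$ and $Z$ finitely axiomatized and all three in the language of $S^1_2$. Here condition 1 follows from Leivant (1983), and condition 2 from Kreisel and Lévy (1968).

### 2.3 Basic Properties

We name three standard facts for later use (Buss 1986; Krajíček 1995).

**Property 1 (Verification).** For each $\Delta^b_1$ formula, its true numerical instances have $S^1_2$-proofs of length polynomial in the length of the instance. These proofs can be constructed in polynomial time.

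**Property 2 (Instantiation).** If a theory proves a fixed universal sentence, its numerical instances have proofs of length polynomial in the length of the instance.

Let $\mathrm{Unsat}(c)$ say that the Boolean circuit with code $c$ outputs $0$ on every input.

**Property 3 (Circuit Translation).** For each $\Delta^b_1$ formula $\delta(p,k)$ there is a polynomial-time function $C$ with
$$S^1_2\vdash\forall k\,\forall z\,\Big(\mathrm{Unsat}(C(k,z))\leftrightarrow\forall p\,\big(|p|\le|z|\to\neg\delta(p,k)\big)\Big).$$

### 2.4 Machines

Let $M$ be a Turing machine, possibly nondeterministic, started on a blank tape. Put
$$\mathrm{Run}(t):=\exists h\,\big(h\text{ is a partial computation of }M\text{ with at least }t\text{ steps}\big).$$
The matrix is $\Delta^b_1$, and $S^1_2$ proves that $\mathrm{Run}(t')$ and $t\le t'$ imply $\mathrm{Run}(t)$.

We say that $M$ **runs forever** if $\mathrm{Run}(t)$ is true for all $t$. In that case $\mathrm{Run}(t)$ has a witness of length polynomial in $t$.

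## 3 A Parametric Axiom of Trust

For a formula $\varphi(k)$, put
$$S_k:=B+\varphi(\bar k),\qquad T_k:=Z+\varphi(\bar k).$$
Let $\mathrm{Ref}(p,k)$ be the $\Delta^b_1$ formula saying that $p$ is a proof of a contradiction in $T_k$. Then $\mathrm{Con}_{T_k}(x)$ is $\forall p\,(|p|\le x\to\neg\mathrm{Ref}(p,k))$, with $k$ a free variable.

**Proposition 1.** *There is a $\Pi_1$ formula $\varphi(k)$ such that*
$$S^1_2\vdash\forall k\,\Big[\varphi(k)\leftrightarrow\forall x\,\forall t\,\big(t=x^k\wedge\mathrm{Run}(t)\to\mathrm{Con}_{T_k}(x)\big)\Big].\tag{3.1}$$

*Proof.* This is an instance of the parametric diagonal lemma (see Critch 2016, Proposition 1). We check that it holds in $S^1_2$ with the stated complexity.

The right side of (3.1) depends on $\varphi$ only through its code. It is therefore $G(\ulcorner\varphi\urcorner,k)$ for a $\Pi_1$ formula $G$. Let $D(a,b)$ represent the polynomial-time map that sends the code $a$ of a formula $\theta(v,k)$ to the code $b$ of $\theta(\bar a,k)$.

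Let $\beta(v,k)$ be a prenex form of $\forall b\,(D(v,b)\to G(b,k))$, and put $\varphi(k):=\beta(\ulcorner\beta\urcorner,k)$. Then $S^1_2$ proves $D(\ulcorner\beta\urcorner,b)\leftrightarrow b=\ulcorner\varphi\urcorner$, which gives (3.1). ∎

**Proposition 2.** *Suppose $M$ runs forever, and let $k\ge2$.*

1. *$T_k$ proves $\mathrm{Con}_{S_k}$.*
2. *$S_k$ simulates both $T_k$ and $S_k+\mathrm{Con}_{S_k}$.*
3. *If $T_k$ is consistent, then $\varphi(\bar k)$ is true, so $S_k$ and $T_k$ are sound.*

*Proof.* (1) Argue in $T_k$. If $S_k$ is inconsistent, then $B$ proves $\neg\varphi(\bar k)$. This sentence is $\Sigma_1$, so reflection gives $\neg\varphi(\bar k)$, contrary to an axiom of $T_k$.

(2) Given $n$, let $t=n^k$ and choose a witness $h$ for $\mathrm{Run}(t)$ of length polynomial in $t$. By Verification, $S^1_2$ proves $\bar t=\bar n^{\bar k}$ and $\mathrm{Run}(\bar t)$ in length polynomial in $n$. Instantiating (3.1) and using the axiom $\varphi(\bar k)$ gives $\mathrm{Con}_{T_k}(\bar n)$.

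Next, a refutation of $S_k+\mathrm{Con}_{S_k}$ becomes a refutation of $T_k$ when we insert the fixed proof from (1). The theory $S^1_2$ verifies this transformation. So for some polynomial $q$ it proves
$$\forall x\,\big(\mathrm{Con}_{T_k}(q(x))\to\mathrm{Con}_{S_k+\mathrm{Con}_{S_k}}(x)\big),$$
and the second simulation follows from the first.

(3) If $T_k$ is consistent, then $\mathrm{Con}_{T_k}(x)$ is true for all $x$. The right side of (3.1) is therefore true. ∎

If $M$ is deterministic, the proofs in part 2 can be constructed in time polynomial in $n$.

## 4 Shortcuts

### 4.1 Defining Shortcuts

**Definition 3.** A **$V$-shortcut for $t$** is a $V$-proof of
$$\mathrm{Unsat}(\bar c)\to\mathrm{Run}(\bar t),$$
where $c$ is an unsatisfiable circuit. Its size is the length of the proof, which is at least $|c|$.

The machine $M$ is **irreducible for $V$** if it runs forever and there is an $\varepsilon>0$ such that, for all sufficiently large $t$, there is no $V$-shortcut for $t$ of size at most $t^\varepsilon$.

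A shortcut is a $\Sigma_2$ certificate that $M$ survives: one guesses a proof and checks a coNP condition. Since $t$ is written in binary, irreducibility resembles the assumption that exponential time cannot be simulated in much smaller $\Sigma_2$ time. It concerns only one machine and one kind of certificate.

### 4.2 Contradictions Give Shortcuts

**Lemma 4.** *There is a constant $d$, independent of $k$, with the following property. If $k\ge2$ and the shortest proof of a contradiction in $T_k$ has length $n$, then there is a $V$-shortcut for $n^k$ of size at most $(nk)^d$.*

*Proof.* Apply Circuit Translation to $\mathrm{Ref}$. This gives $C$ such that, provably in $S^1_2$,
$$\mathrm{Unsat}(C(k,z))\leftrightarrow\mathrm{Con}_{T_k}(|z|).\tag{4.1}$$
We claim that $V$ proves the single sentence
$$\forall k,p,z,c,t\,\Big[\mathrm{Ref}(p,k)\wedge c=C(k,z)\wedge t=(|z|+1)^k\to\big(\mathrm{Unsat}(c)\to\mathrm{Run}(t)\big)\Big].\tag{4.2}$$

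Argue in $V$, assuming all the premises. By the deduction theorem, $\mathrm{Ref}(p,k)$ gives
$$\mathrm{Pr}_Z(\ulcorner\neg\varphi(\dot k)\urcorner).$$
Uniform reflection for $Z$ gives $\neg\varphi(k)$. By (3.1), there are $x$ and $t'$ with
$$t'=x^k,\qquad\mathrm{Run}(t'),\qquad\neg\mathrm{Con}_{T_k}(x).$$
By (4.1) we have $\mathrm{Con}_{T_k}(|z|)$, so $x\ge|z|+1$. Hence $t\le t'$, and $\mathrm{Run}(t)$ follows. This proves the claim.

Now leave $V$. Let $p$ be a refutation of $T_k$ of minimum length $n$. Choose $z$ of length $n-1$, and put $c=C(k,z)$ and $t=n^k$. By minimality and (4.1), the circuit $c$ is unsatisfiable.

The numbers $k,p,z,c,t$ all have length bounded by a fixed polynomial in $nk$. In particular, $|t|=O(k\log n)$. The three premises of (4.2) are true instances of fixed $\Delta^b_1$ formulas. Instantiation and Verification therefore give a $V$-proof of $\mathrm{Unsat}(\bar c)\to\mathrm{Run}(\bar t)$ whose length is bounded by a fixed polynomial in $nk$. ∎

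## 5 Guarded Self-Trust

**Theorem 5.** *Suppose $M$ runs forever. At least one of the following holds.*

- **(a)** *For all sufficiently large $k$, the theories $S_k$ and $T_k$ are sound, $T_k$ proves $\mathrm{Con}_{S_k}$, and $S_k$ simulates both $T_k$ and $S_k+\mathrm{Con}_{S_k}$.*
- **(b)** *For every $\varepsilon>0$, infinitely many $t$ have $V$-shortcuts of size at most $t^\varepsilon$.*

*In particular, if some machine is irreducible for $V$, then $\mathsf{CON}^{N+}$ is false.*

*Proof.* If $T_k$ is consistent for all large $k$, Proposition 2 gives (a).

Otherwise $T_k$ is inconsistent for infinitely many $k$. For each such $k\ge 2$, let $n\ge2$ be the length of a shortest refutation, and put $t=n^k$. By Lemma 4, $t$ has a shortcut of size at most
$$(nk)^d\le n^{d(1+\log k)}=t^{\,d(1+\log k)/k}.$$
As $k$ grows, the exponent tends to $0$ and $t\ge2^k$ tends to infinity. This gives (b). ∎

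Taking $(B,Z,V)=(S^1_2,I\Sigma_1,\mathsf{PA})$ gives the first theorem of Section 1.3. The counterexample is sound and finitely axiomatized, so it also refutes the 1986 form of the conjecture. Other triples give more: $S^1_2+\varphi$ simulates $Z+\varphi$ for an arbitrarily strong sound $Z$, provided the corresponding $V$ has an irreducible machine.

**A candidate machine.** For $n=1,2,\dots$, check by exhaustive search that every quantified Boolean formula of size at most $n$ whose truth has a $\mathsf{ZFC}$-proof of length at most $n$ is true. Halt if a check fails. Stage $n$ takes $2^{O(n)}$ steps, and the machine runs forever if $\mathsf{ZFC}$ is arithmetically sound.

Its irreducibility amounts to saying that $\mathsf{PA}$ needs size $2^{\Omega(n)}$ to prove these finite reflection statements, even with a free coNP fact. We cannot prove this. It is a strong form of the intuition behind Pudlák's conjecture, applied to one natural pair of theories. By Theorem 5, it is incompatible with the conjecture for all pairs.

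### 5.1 Why Some Such Hypothesis Is Needed

Without the free coNP fact, the hypothesis becomes a necessary condition. We use the finite Gödel theorem of Friedman and Pudlák, which corresponds to the case $p=\bot$ of bounded Löb. It states that for every consistent theory $T$ there is a $\delta>0$ such that, for large $n$, every $T$-proof of $\mathrm{Con}_T(\bar n)$ has length at least $n^\delta$ (Pudlák 1986, 2017).

**Proposition 6.** *Suppose $S,T$ is a counterexample to $\mathsf{CON}^{N+}$. Then there are a nondeterministic machine that runs forever and an $\varepsilon>0$ such that, for large $t$, every $T$-proof of $\mathrm{Run}(\bar t)$ is longer than $t^\varepsilon$.*

*Proof.* Let the polynomial $q$ bound the $S$-proofs of $\mathrm{Con}_T(\bar n)$. At stage $n=1,2,\dots$, the machine guesses a string of length at most $q(n)$ and halts unless it is such a proof. It runs forever.

Clock the stages so that stage $n$ ends before step $r(n)$, for a polynomial $r$. For $x\ge1$, the theory $S^1_2$ proves
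$$\mathrm{Run}(r(x))\to\mathrm{Pr}_S(\ulcorner\mathrm{Con}_T(\dot x)\urcorner).$$
By formalized $\Sigma^b_1$-completeness (Buss 1986), it also proves
$$\neg\mathrm{Con}_T(x)\to\mathrm{Pr}_S(\ulcorner\neg\mathrm{Con}_T(\dot x)\urcorner).$$
Since $T\vdash\mathrm{Con}_S$, we obtain $T\vdash\forall x\ge1\,(\mathrm{Run}(r(x))\to\mathrm{Con}_T(x))$.

Given a large $t$, take the greatest $n$ with $r(n)\le t$. Then $n\ge t^{\Omega(1)}$. A proof of $\mathrm{Run}(\bar t)$ of length $\ell$ yields a proof of $\mathrm{Con}_T(\bar n)$ of length $O(\ell)+(\log t)^{O(1)}$. The finite Gödel theorem gives $\ell\ge t^{\Omega(1)}$. ∎

## 6 Unconditional Results Relative to an Oracle

To relativize, add a predicate $\alpha$ to the language and replace $S^1_2$ by $S^1_2(\alpha)$. Relative to an oracle $O$, every theory also contains the **diagram** of $O$: the axioms $\alpha(\bar a)$ for $a\in O$ and $\neg\alpha(\bar a)$ for $a\notin O$. Proof predicates recognize these axioms by consulting $\alpha$.

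Machines may query the oracle, and circuits may have oracle gates. A circuit whose code has length $L$ makes at most $L$ queries on each input, each of length at most $L$. A random oracle contains each string independently with probability $1/2$.

Sections 2–5 hold verbatim in this setting, with Verification using the diagram to answer queries. We use the following triple:

- $B$ is $S^1_2(\alpha)$.
- $Z$ adds exponentiation and uniform $\Sigma_1(\alpha)$-reflection for $B$ with the diagram.
- $V$ adds to $Z$ the same reflection for $Z$ with the diagram.

Apart from the diagram, these axioms do not depend on $O$, and they are true in $(\mathbb N,O)$ for every $O$. This gives the following property.

**Property 4 (Transfer).** Suppose the diagram axioms used in a shortcut for $t$ hold in an oracle $O'$, and its circuit is unsatisfiable relative to $O'$. Then $\mathrm{Run}(t)$ is true relative to $O'$.

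**Theorem 7.** *Relative to the empty oracle, and with probability one relative to a random oracle, some deterministic machine is irreducible for $V$. Hence $\mathsf{CON}^{N+}$ is false relative to these oracles.*

The empty-oracle case does not refute the unrelativized conjecture. Its consistency statements consult $\alpha$, and the theories cannot prove that $\alpha$ is empty.

In that case the machine will query strings too long for a shortcut to mention. A similar trick works for random oracles, but we prove something stronger. Our machine will query only strings of length $O(\log t)$, all of which a shortcut can access.

We need a result of Paturi, Pudlák and Zane (1999). Call a variable *critical* for a satisfying assignment if flipping it falsifies the formula. Their result says that, for a CNF with clauses of width at most $L$, at most a fraction $2^{-s/L}$ of all assignments are satisfying and have at least $s$ critical variables.

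**Lemma 8.** *Let $F$ be a CNF of width at most $L$ whose variables include $r$ disjoint blocks of size $s$. Suppose every satisfying assignment has odd parity on some block. Then the fraction of assignments satisfying $F$ is at most $(rs+1)^r\,2^{-s/L}$.*

*Proof.* Start at a satisfying assignment and choose an odd block. If some variable in that block can be flipped while keeping $F$ true, flip it and repeat. Otherwise stop.

Each flip removes one odd block, and we cannot remove them all. So the process stops after fewer than $r$ flips, at a satisfying assignment for which a whole block is critical. Each such endpoint arises from at most $(rs+1)^r$ starting points. Now apply the bound of Paturi, Pudlák and Zane. ∎

*Proof of Theorem 7.*

**The empty oracle.** Let $M$ query $1,11,111,\dots$ and halt at the first positive answer. Choose $a$ so that, for $s\ge2$, it halts in fewer than $s^a$ steps whenever $1^s$ is in the oracle.

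Suppose some $t\ge s^a$ has a shortcut of size less than $s$. Neither its diagram axioms nor its circuit can involve the string $1^s$. Transfer to the oracle $\{1^s\}$ then says that $M$ runs for $t$ steps, which is false. Taking $s=\lfloor t^{1/a}\rfloor$ shows that $M$ is irreducible.

**A random oracle.** For each $s\ge2$, put $r=2\lceil\log s\rceil$. Form $r$ blocks of $s$ strings each, the $i$th being $\{\langle s,i,j\rangle:j<s\}$. Say that *stage $s$ passes* if the oracle has odd parity on some block. A stage fails with probability $2^{-r}\le s^{-2}$.

Let $M_{s_0}$ test stages $s_0,s_0+1,\dots$ and halt at the first failure. By Borel–Cantelli, almost surely some $M_{s_0}$ runs forever. There are countably many $s_0$, so it suffices to prove the shortcut lower bound almost surely for each fixed $s_0$.

Choose $a$ so that, under every oracle and for every $s\ge s_0$, failure of stage $s$ makes the machine halt in fewer than $s^a$ steps. Fix such an $s$ and put $L=\lfloor s^{1/3}\rfloor$.

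Let $\pi$ be a string of length at most $L$. Let $G_\pi$ be the set of oracles relative to which $\pi$ is a shortcut for some $t\ge s^a$. If $G_\pi$ is nonempty, it is defined by two conditions.

1. The diagram axioms that $\pi$ needs are true. This is a conjunction of literals.
2. Its circuit rejects every input. For each input, evaluation is a decision tree of depth at most $L$ in the oracle bits. Each accepting branch is excluded by one clause of width at most $L$.

So $G_\pi$ is defined by a finite CNF of width at most $L$. By Transfer, every oracle in $G_\pi$ passes stage $s$. Lemma 8 and a union bound over $\pi$ show that the probability that some $t\ge s^a$ has a shortcut of size at most $L$ is at most
$$2^{L+1}(rs+1)^r\,2^{-s/L}\le2^{\,s^{1/3}+O(\log^2s)-s^{2/3}}.$$
This is summable in $s$. Almost surely, then, no large $t$ has a shortcut of size at most $t^{1/(4a)}$.

In both cases, Theorem 5 gives the counterexample. ∎

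### 6.1 An Infinitely-Often Optimal Proof System

A guard can also protect trust in other reasoners. Relative to an oracle, a **proof system** is a polynomial-time verifier $Q(c,\pi)$ that accepts some $\pi$ exactly when the circuit $c$ is unsatisfiable.

Say that $P$ **simulates $Q$ infinitely often** if there are a polynomial $q$ and infinitely many $n$ with this property: every circuit of size at most $n$ with a $Q$-proof of length at most $n$ has a $P$-proof of length at most $q(n)$.

**Theorem 9.** *With probability one, relative to a random oracle there is a proof system that simulates every proof system infinitely often.*

*Proof.* Enumerate the polynomial-time verifiers as $Q_1,Q_2,\dots$, with repetitions, clocking $Q_e$ at $\max(|c|,|\pi|,2)^e$ steps.

For $n\ge2$, let $A(e,n)$ be the event that $Q_e$ accepts some $(c,\pi)$ with $|c|,|\pi|\le n$ and $c$ satisfiable. These events increase with $n$. The event $A(e,n)$ depends only on oracle strings of length at most $n^e$.

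Put $n_0=2$ and $n_{j+1}=2^{n_j}$. Fix $g\ge1$. Let $H(e,j)$ be the event that the $e+g$ strings
$$1^{n_j^{\,e}}\,0\,\langle e,j,i\rangle,\qquad i<e+g,$$
are all absent from the oracle. This event has probability $2^{-e-g}$ and is independent of the strings of length at most $n_j^{\,e}$.

The verifier $P_g$ accepts truth-table proofs. It also accepts $c$ on a padded tuple $(e,j,\pi)$, with $j\ge1$, if:

1. $|c|,|\pi|\le n_j$ and $Q_e(c,\pi)$ accepts;
2. exhaustive search shows that $A(e,n_{j-1})$ fails;
3. $H(e,j)$ holds.

For fixed $e$ and $g$, these tests take time polynomial in $n_j$. We require the padding to cover that time, so $P_g$ runs in polynomial time.

If $P_g$ accepts a satisfiable circuit, then for some $e,j$ both $A(e,n_j)\setminus A(e,n_{j-1})$ and $H(e,j)$ hold. These two events are independent. For fixed $e$, the first kind are pairwise disjoint as $j$ varies. So $P_g$ is unsound with probability at most
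$$\sum_{e\ge1}2^{-e-g}\sum_{j\ge1}\Pr\big[A(e,n_j)\setminus A(e,n_{j-1})\big]\le2^{-g}.$$
Thus, almost surely, some $P_g$ is a proof system.

For fixed $e$ and $g$, the events $H(e,j)$ are independent and have the same positive probability. So almost surely, for all $e$ and $g$, infinitely many of them hold. If $Q_e$ is sound, test 2 always passes. Each such $j$ then gives the required simulation at length $n_j$. ∎

### 6.2 Ramifications for Optimality Conjectures

Krajíček and Pudlák (1989) conjectured that no proof system is optimal. Ilango's (2025) effectively zero-knowledge proofs use an almost-everywhere form of this conjecture, which rules out infinitely-often optimal systems. Theorem 9 shows that this form fails relative to a random oracle. It does not refute the unrelativized assumption or the original conjecture.

Nor do we refute Khaniki's weakened conjecture, which concerns only extensions of some sufficiently strong sound theory. Theorem 5 does constrain it. If it holds above a sound theory $B$, then no machine is irreducible for the corresponding $V$.

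## 7 Summary

A theory can safely assert the finite consistency of a stronger extension of itself, provided each assertion is guarded by a computation that cannot be shortcut. The parametric fixed point makes this quantitative: a shortest contradiction, of length $n$, would certify $n^k$ steps at cost $(nk)^{O(1)}$.

Pudlák's conjecture $\mathsf{CON}^{N+}$ is therefore false relative to a random oracle. It is false without an oracle unless Peano Arithmetic, with one free coNP fact, can shortcut every non-halting computation infinitely often.

Two questions remain. The first is whether an irreducible machine exists in the unrelativized world. The second is whether the free coNP fact can be removed from the hypothesis, which would bring Theorem 5 close to a converse of Proposition 6.

## References

- S. Buss (1986). *Bounded Arithmetic.* Bibliopolis.
- S. Cook and J. Krajíček (2007). Consequences of the provability of NP ⊆ P/poly. *J. Symbolic Logic* 72.
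- A. Critch (2016). Parametric bounded Löb's theorem and robust cooperation of bounded agents. arXiv:1602.04184.
- F. Egidy (2026). Recursive jump operators and optimal proof systems. arXiv:2606.01242.
- A. Freund and F. Pakhomov (2020). Short proofs for slow consistency. *Notre Dame J. Formal Logic* 61.
- S.-D. Friedman, M. Rathjen and A. Weiermann (2013). Slow consistency. *Ann. Pure Appl. Logic* 164.
- R. Ilango (2025). Gödel in cryptography: effectively zero-knowledge proofs for NP with no interaction, no setup, and perfect soundness. ECCC TR25-095.
- E. Khaniki (2024). Jump operators, interactive proofs and proof complexity generators. *FOCS 2024.*
- J. Krajíček (1995). *Bounded Arithmetic, Propositional Logic, and Complexity Theory.* Cambridge University Press.
- J. Krajíček and P. Pudlák (1989). Propositional proof systems, the consistency of first order theories and the complexity of computations. *J. Symbolic Logic* 54.
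- G. Kreisel and A. Lévy (1968). Reflection principles and their use for establishing the complexity of axiomatic systems. *Z. Math. Logik Grundlagen Math.* 14.
- D. Leivant (1983). The optimality of induction as an axiomatization of arithmetic. *J. Symbolic Logic* 48.
- H. Monroe (2026). Toward a characterization of simulation between arithmetic theories. arXiv:2604.27787.
- R. Paturi, P. Pudlák and F. Zane (1999). Satisfiability coding lemma. *Chicago J. Theoretical Computer Science.*
- P. Pudlák (1986). On the length of proofs of finitistic consistency statements in first order theories. *Logic Colloquium '84.*
- P. Pudlák (2017). Incompleteness in the finite domain. *Bull. Symbolic Logic* 23.
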